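\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}[lem]{Definition}
\newtheorem*{con}{Conjecture}
\newtheorem*{thma}{Theorem A}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{The $C^1$-density of stable ergodicity by local shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou proved that stable ergodicity is $C^1$-dense among conservative partially hyperbolic diffeomorphisms with robustly non-hyperbolic center. Avila, Crovisier and Wilkinson later removed the condition on the center. We give a proof, also free of that condition, which uses no periodic orbits, closing or connecting lemmas, or horseshoes. The earlier constructions of blenders are replaced by two shears in one small cube.
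\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge3$, and $\mu$ is a smooth volume of total mass one. We write $\Diff^r_\mu(M)$ for the set of $C^r$ diffeomorphisms preserving $\mu$, which are called {\em conservative}. Closeness of diffeomorphisms always refers to the $C^1$ topology.

We call $f$ {\em partially hyperbolic} if there are a non-trivial invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and constants $0<\alpha_s<\alpha_c'\le\alpha_c''<\alpha_u$, with $\alpha_s<1<\alpha_u$, such that unit vectors in the three bundles satisfy
$$\|Df\,v^s\|<\alpha_s,\qquad \alpha_c'\le\|Df\,v^c\|\le\alpha_c'',\qquad \alpha_u<\|Df\,v^u\|.$$
Such maps form an open subset $\PH^r_\mu(M)$ of $\Diff^r_\mu(M)$. Consider those which have an ergodic measure with all center exponents $\le0$ and an ergodic measure with all center exponents $\ge0$. The interior $\mathcal P$ of this set in $\PH^1_\mu(M)$ is the set of systems with {\em robustly non-hyperbolic center}.

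A map $f\in\Diff^1_\mu(M)$ is {\em stably ergodic} if $\mu$ is ergodic for every $g\in\Diff^2_\mu(M)$ close enough to $f$. We give a new proof of the following result.

\begin{thma}
The stably ergodic diffeomorphisms are $C^1$-dense in $\PH^1_\mu(M)$. In particular, the open set $\mathcal P$ has a $C^1$-dense subset $\mathcal D$ of stably ergodic diffeomorphisms.
\end{thma}

The second assertion is the main theorem of Y.~Zhou \cite{Z}. The first is due to A.~Avila, S.~Crovisier and A.~Wilkinson \cite{ACW2}.

Anosov diffeomorphisms were the only known stably ergodic maps until the work of M.~Grayson, C.~Pugh and M.~Shub \cite{GPS}. That work led Pugh and Shub \cite{PS} to the following statement.

\begin{con}
For $r\ge2$, every element of $\PH^r_\mu(M)$ is a $C^r$ limit of stably ergodic ones.
\end{con}

It holds for one-dimensional center \cite{HHU}, and accessibility implies ergodicity under center bunching \cite{BW}. F.~Rodriguez Hertz, M.~Rodriguez Hertz, A.~Tahzibi and R.~Ures \cite{HHTU} obtained $C^1$-density for two-dimensional center. Their plan is to enlarge the Pesin manifolds with blenders until the Hopf argument applies. Both earlier proofs of Theorem A follow this plan, and their main cost is the blenders. Zhou uses a chain of them, one for each center dimension (see also \cite{LSY}). This requires the ergodic closing lemma, Franks' lemma, the connecting lemma for pseudo-orbits, the creation of saddles of all intermediate indices, and the conservative unfolding of heterodimensional cycles. Avila, Crovisier and Wilkinson start from their generic ergodicity theorem \cite{ACW1}, approximate the volume by a Katok horseshoe, make the horseshoe affine with almost no loss of entropy, and turn it into a superblender.

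We keep the plan of \cite{HHTU}, but use none of these tools. Take a small cube near a density point of a Pesin block. Most of its points have an expanding orbit segment at whose end the strong unstable leaf crosses the cube again (Lemma \ref{lem:return}). A small shear makes {\em every} nearly straight curve in the cube pass extremely close to one of these points (Lemma \ref{lem:hit}). After the shear, the expanding returns can be repeated forever, and this property is open. The dimension of the center plays no role. Besides classical invariant manifold theory, we quote only Lemmas \ref{lem:DW}--\ref{lem:BV}, on which both earlier proofs also rest.

Several ideas come from earlier work. Lemmas \ref{lem:BB} and \ref{lem:hyp} are weak forms of Theorems C and B of \cite{ACW1}. We prove them directly, using, as that paper does, the perturbation of Shub--Wilkinson and Baraviera--Bonatti \cite{SW,BB} and Bochi's idea of randomizing \cite{B}. Definition \ref{dfn:rec}, which plays the part of a blender, is a variant of the recurrent compact sets of \cite{MY,MS} and of property SH of \cite{PuSa}. Recurrent sets are also obtained by random perturbation in \cite{MY,MS,ACW2}, starting from Cantor sets or horseshoes. The scale-by-scale concentration in Lemma \ref{lem:hit} is a method from random fractals \cite{SS}; related statements are \cite[Theorem 4.2]{KM} and the averaging estimates of \cite{D,CG}. What I believe to be new is the combination of Lemmas \ref{lem:hit} and \ref{lem:return}, which produces a recurrent set directly from the recurrence of the volume.

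\section{Preliminaries}

For $f\in\Diff^1_\mu(M)$, let $\lambda_1(f,x)\le\dots\le\lambda_d(f,x)$ be the Lyapunov exponents, defined for almost every $x$. An invariant splitting $E_1\oplus\dots\oplus E_t$ is {\em dominated} if there is $l$ such that $\|Df^lv\|\le\frac12\|Df^lv'\|$ for all unit vectors $v\in E_i(x)$, $v'\in E_{i+1}(x)$. A dominated splitting over a set extends to its closure. One over $M$ persists under small perturbations and varies continuously. There is a {\em finest} dominated splitting over $M$, which refines all the others. See \cite[Appendix B]{BDV}.

Let $f\in\PH^1_\mu(M)$ and $u=\dim E^u$. We write $\W^u_f(x,\sigma)$ for the open ball of radius $\sigma$ about $x$ in its strong unstable leaf. It depends continuously on $(f,x)$. If $f$ is $C^2$, then $E^u$ is $\theta$-H\"older for some $\theta>0$, and the conditional measures of $\mu$ on the plaques of a foliation box have bounded densities (see \cite{BP,BW}). Covering each plaque by $O(\sigma^{-u})$ balls, we obtain, for Borel $\chi\ge0$ and $0<\sigma\le1$,
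\begin{equation}\label{eq:ac}
\int\chi\,d\mu\le C\sigma^{-u}\sup_y\int_{\W^u_f(y,\sigma)}\chi\,d\vol .
\end{equation}
The same facts hold for the strong stable leaves. The map $f$ is {\em accessible} if any two points are joined by a finite chain of strong stable and strong unstable leaves.

\begin{lem}[\cite{DW}; \cite{Br,BDP}]\label{lem:DW}
There is an open and dense set $\mathcal A\subset\PH^1_\mu(M)$ of accessible maps. If $f\in\PH^2_\mu(M)$ is accessible, almost every orbit is dense.
\end{lem}

\begin{lem}[\cite{Av}]\label{lem:Av}
$\Diff^\infty_\mu(M)$ is dense in $\Diff^1_\mu(M)$.
\end{lem}

\begin{lem}[\cite{BV}]\label{lem:BV}
For $f$ in a residual subset of $\Diff^1_\mu(M)$, the Oseledets splitting along almost every orbit is trivial or dominated.
\end{lem}

Finally, we recall the stable manifold and absolute continuity theorems of Pesin theory. Let $g\in\PH^2_\mu(M)$ have a dominated splitting $TM=E\oplus F$ with $E^s\subset E$, $E^u\subset F$ and $\dim E=j$. Put
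$$\Lambda^-=\{x:\lambda_j(g,x)<0\},\qquad\Lambda^+=\{x:\lambda_{j+1}(g,x)>0\}.$$
Domination gives $\lambda_j<\lambda_{j+1}$, so $\mu(\Lambda^-\cup\Lambda^+)=1$. For $x\in\Lambda^+$ let
$$W^+(x)=\Big\{y:\ \limsup_{n\to\infty}\tfrac1n\log\dist(g^{-n}x,g^{-n}y)\le-\lambda_{j+1}(g,x)\Big\},$$
and define $W^-(x)$ for $x\in\Lambda^-$ in the same way from $g^{-1}$.

\begin{lem}[\cite{P,PS89,BaP}]\label{lem:Pesin}
{\em (1)} For almost every $x\in\Lambda^+$, the set $W^+(x)$ is an injectively immersed manifold tangent to $F$, foliated by strong unstable leaves, and $gW^+(x)=W^+(gx)$. The analogous statement holds for $W^-$ and $E$.

{\em (2)} A set of full measure has full volume in $W^+(x)$ for almost every $x\in\Lambda^+$.

{\em (3)} Let $Y\subset\Lambda^-$ be a Borel set. For almost every $y\in Y$, if $W^-(y)$ meets a manifold $W^+(x)$, then $\bigcup_{y'\in Y}W^-(y')$ has positive volume in $W^+(x)$.
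\end{lem}

\section{Proof of Theorem A}

The first two lemmas provide a set of positive measure without zero exponents.

\begin{lem}\label{lem:BB}
Let $f\in\Diff^1_\mu(M)$ have a dominated splitting $TM=E\oplus G\oplus F$ into non-zero bundles, and let its periodic points have measure zero. For $g$ near $f$, let $a_g(x)$ be the sum of the exponents in $G_g$. If $a_f\le0$ almost everywhere, then for any $\eta>0$, any neighborhood $\mathcal U$ of $f$ contains a non-empty open set of maps $g$ with $\mu\{a_g\ge0\}<\eta$.
\end{lem}

\begin{proof}
It suffices to find $c>0$, $N\ge1$ and $g\in\mathcal U$ with
\begin{equation}\label{eq:goal}
\int\Big(\tfrac1N\log|\det Dg^N|_{G_g}|+c\Big)^+d\mu<c\eta .
\end{equation}
Indeed, this condition is open in $g$. By the ergodic theorem and Jensen's inequality, the integral is at least $\int(a_g+c)^+d\mu\ge c\,\mu\{a_g\ge0\}$.

Identify each $T_xM$ with $\R^d$ by a frame $e_1,\dots,e_d$ of volume one with $e_1\in E$ and $e_2\in G$. We take the frames bounded, and continuous outside a closed null set. Let $\phi$ be a smooth conservative diffeomorphism supported in $(0,1)^d$, close to the identity, which changes only the first two coordinates, and for which $\beta(\xi)=\phi_2(\xi)-\xi_2$ is not identically zero. For $v\ne0$, the function $D\beta(\xi)v$ has mean zero and is not identically zero. By strict concavity,
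\begin{equation}\label{eq:jensen}
\int_{[0,1]^d}\log\big(1+D\beta(\xi)v\big)\,d\xi<0\qquad\text{if }0<\|v\|<1/\|D\beta\|_\infty .
\end{equation}

We first study a random linear model. Let $\xi_0,\xi_1,\dots$ be independent uniform points of $[0,1]^d$, and let
$$\Pi_N=Df(f^{N-1}x)\,D\phi(\xi_{N-1})\cdots Df(x)\,D\phi(\xi_0).$$
Every factor preserves $E\oplus G$, and $\Pi_kG$ stays close to $G$ by domination. Let $\pi:E\oplus G\to G$ be the projection, and let $v_k\in\Pi_kG$ be the vector with $\pi v_k=e_2$. Since $\pi D\phi\,v=\pi v+(D\beta\,v)e_2$ for $v\in E\oplus G$, we have
$$\log|\det\pi\Pi_N|_G|=\log|\det Df^N|_G|+\sum_{k<N}\log\big(1+D\beta(\xi_k)v_k\big).$$
The vector $v_k$ depends only on $x,\xi_0,\dots,\xi_{k-1}$, and its norm is bounded above and below. By \eqref{eq:jensen}, the terms of the sum have conditional means at most $-c$, for a uniform $c>0$. So the sum is at most $-cN$ plus a martingale with bounded increments, whose $L^1$ norm is $O(\sqrt N)$.

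For a linear map $\Pi$, let $S(\Pi)$ be the sum of the logarithms of its singular values, omitting the $\dim E$ smallest and the $\dim F$ largest. Domination gives, uniformly in $N$,
$$S(\Pi_N)=\log|\det\pi\Pi_N|_G|+O(1),\qquad S(Dg^N)=\log|\det Dg^N|_{G_g}|+O(1).$$
As $a_f\le0$, it follows that $\int\mathbb E\big(S(\Pi_N)/N+c\big)^+d\mu\to0$. Fix a large $N$.

To realize the model, partition $M$, up to a null set, into finitely many open pieces of diameter less than $\tau$. On each piece, compose a chart of a fixed finite conservative atlas with a linear map, so that the coordinate frame equals $(e_i)$ at one point. In this chart, draw a cubic grid of mesh $\rho$ with a uniformly random offset, independently for different pieces. Let $\Phi$ be a scaled copy of $\phi$ in each grid cube contained in its piece, and the identity elsewhere. Then $g=f\circ\Phi\in\mathcal U$, provided that $\phi$ was chosen close enough to the identity.

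For almost every $x$ and small $\tau$, the points $x,\dots,f^{N-1}x$ lie in distinct pieces. For small $\rho$, each $g^kx$ with $k<N$ then lies well inside the piece of $f^kx$, and depends only on the offsets of the earlier pieces. The positions of these points in their grid cubes are therefore independent and uniform. Hence $S(Dg^N(x))$ converges in law to $S(\Pi_N)$ as $\rho\to0$ and then $\tau\to0$. By bounded convergence, some choice of offsets satisfies \eqref{eq:goal}.
\end{proof}

\begin{lem}\label{lem:hyp}
For every non-empty open $\mathcal U\subset\mathcal A$ there are $j$ and a non-empty open $\mathcal V\subset\mathcal U$ such that each $g\in\mathcal V$ has a dominated splitting $TM=E_g\oplus F_g$ with $\dim E_g=j$, and $\mu\{\lambda_j(g,\cdot)<0<\lambda_{j+1}(g,\cdot)\}>0$.
\end{lem}

\begin{proof}
There is a residual set $\mathcal R\subset\mathcal U$ of maps $f$ which satisfy Lemma \ref{lem:BV} and the following:
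\begin{itemize}
\item[(i)] almost every orbit is dense;
\item[(ii)] the maps $g\mapsto\lambda_i(g,\cdot)\in L^1(\mu)$ are continuous at $f$.
\end{itemize}
For (i), given a ball $B$ and $k\ge1$, the condition $\mu(\bigcup_nf^nB)>1-1/k$ is open, and it is dense by Lemmas \ref{lem:DW} and \ref{lem:Av}. For (ii) (see also \cite{AB}), $\lambda_i(g,\cdot)$ is the $L^1$ limit of $\frac1n$ times the logarithm of the $i$-th singular value of $Dg^n$. So Baire's theorem on pointwise limits of continuous maps applies.

For $f\in\mathcal R$, the Oseledets splitting of almost every orbit extends to a dominated splitting over $M$. This must be the finest one, $E_1\oplus\dots\oplus E_t$. Thus each $E_i$ carries a single exponent $\chi_i(x)$, with $\chi_1<\dots<\chi_t$ and $\chi_1<0<\chi_t$. By (ii), it suffices to find a map in $\mathcal R$ with no zero exponent on a set of positive measure.

Take $f\in\mathcal R$ with $t$ maximal, and the least $i$ such that $\mu\{\chi_i\ge0\}>0$. If $\mu\{\chi_i>0\}>0$, we are done. Otherwise $\chi_i\le0$ almost everywhere, $1<i<t$, and $2\eta:=\mu\{\chi_{i+1}>0\}$ is positive. Lemma \ref{lem:BB} with $G=E_i$ gives $g\in\mathcal R$ arbitrarily close to $f$ with $\mu\{a_g\ge0\}<\eta$. By the maximality of $t$, the bundle $G_g$ carries a single exponent. It is negative outside a set of measure less than $\eta$. By (ii), the next exponent of $g$ is positive on a set of measure greater than $\eta$. So $g$ is the required map.
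\end{proof}

The next lemma involves no dynamics. Put $m=d-1$, give $\R^m$ the maximum norm, and let $I=[0,1]\times[-1,1]^m$. Fix $\theta>0$. For an integer $J$, call a $C^1$ map $\gamma:[0,1]\to[-1,1]^m$ {\em $J$-flat} if
$$|\gamma'(t)-\gamma'(t')|\le J^{-12}+|t-t'|^\theta\qquad\text{for all }t,t'.$$

\begin{lem}\label{lem:hit}
For every $\varepsilon>0$ there are $\eta>0$ and $k_0$ with the following property. Let $J>k_0$, and let $X\subset I$ be a Borel set with $\vol(I\setminus X)<\eta$. Then there is a smooth, compactly supported $\psi:(0,1)\to\R^m$ with $|\psi'|\le\varepsilon$ such that, for every $J$-flat $\gamma$, some $(t,y)\in X$ satisfies $|\gamma(t)+\psi(t)-y|\le2^{-J}$.
\end{lem}

\begin{proof}
Let $b_k(t,y)$ be the proportion of the cube $\{t\}\times(y+[-2^{-k},2^{-k}]^m)$ which lies in $X$, and put $H_k(\gamma)=\int_0^1b_k(t,\gamma(t))\,dt$. We want $H_J(\gamma+\psi)>0$. Note that
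\begin{equation}\label{eq:mean}
b_{k-1}(t,y)=2^{-m}\sum_{v\in\{\pm1\}^m}b_k(t,y+2^{-k}v),\qquad
|H_k(\gamma)-H_k(\tilde\gamma)|\le m2^k\|\gamma-\tilde\gamma\|_\infty .
\end{equation}
Starting from $\psi_{k_0}=0$, we construct $\psi_k$ for $k_0<k\le J$ such that, for all $J$-flat $\gamma$,
\begin{equation}\label{eq:step}
|\psi_k'-\psi_{k-1}'|=O(k^{-2}),\qquad H_k(\gamma+\psi_k)\ge H_{k-1}(\gamma+\psi_{k-1})-O(k^{-2}).
\end{equation}
The constants will depend only on $m$ and $\theta$. Since $H_{k_0}(\gamma)\ge2^{-m}-2^{mk_0}\eta$, the lemma follows with $\psi=\psi_J$, on choosing $k_0$ large and then $\eta$ small.

Interpolate a $J$-flat map linearly on $\lceil2^kk^{-10}\rceil$ equal intervals, and round the values at the nodes to $4^{-k}\mathbb Z^m$. Since $J^{-12}\le k^{-12}$, the error is $O(2^{-k}k^{-2})$. The resulting polygons form a set $\Gamma_k$ with at most $\exp O(2^kk^{-9})$ elements.

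Now cut $[0,1]$ into $L=\lceil2^kk^{-4}\rceil$ equal intervals. Let $\zeta$ be the step function equal to $2^{-k}v$ on each of them, with independent uniform choices of $v\in\{\pm1\}^m$. For $\gamma\in\Gamma_k$, the number $H_k(\gamma+\psi_{k-1}+\zeta)$ is a sum of $L$ independent terms in $[0,1/L]$. By \eqref{eq:mean}, its mean is $H_{k-1}(\gamma+\psi_{k-1})$. By Hoeffding's inequality, it falls more than $k^{-2}$ below the mean with probability at most
$$\exp(-2Lk^{-4})\le\exp(-2^kk^{-8}).$$
If $k_0$ is large, some $\zeta$ avoids this event for all $\gamma\in\Gamma_k$ at once. By the Lipschitz bound in \eqref{eq:mean}, the loss is then $O(k^{-2})$ for every $J$-flat $\gamma$.

Finally, multiply $\zeta$ on each of the $L$ intervals by a bump function which equals $1$ outside a proportion $k^{-2}$ of the interval and has derivative $O(Lk^2)$. This changes $H_k$ by at most $k^{-2}$, and gives a smooth function with derivative $O(2^{-k}Lk^2)=O(k^{-2})$. Adding it to $\psi_{k-1}$ gives \eqref{eq:step}.
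\end{proof}

The set $X$ will come from the following lemma. It says that, for most $x$, the local unstable leaf of the orbit comes back to $x$ before the orbit itself does.

\begin{lem}\label{lem:return}
Let $f\in\PH^2_\mu(M)$, let $K\subset M$ be compact, and let $0<\kappa<1$. For small $r>0$ put $\sigma=r|\log r|$. There are Borel sets $K_r\subset K$, with $\mu(K\setminus K_r)\to0$ as $r\to0$, such that each $x\in K_r$ has a time $n\in(r^{-1/4},r^{-d-1}]$ for which:

{\em (1)} $\W^u_f(f^nx,\sigma)$ meets both $K$ and the ball $B(x,\kappa r)$;

{\em (2)} $\dist(f^{n-k}x,x)>\sqrt r$ for $1\le k\le r^{-1/4}$;

{\em (3)} $\dist(f^kx,x)>r/\kappa$ for $0<k<n$.
\end{lem}

\begin{proof}
For $k\ge1$, the map $f^{-k}$ contracts unstable leaves by at least the factor $\alpha_u^{-1}$. On a small leaf ball $\Delta$, the ratio of leaf distance to distance in $M$ is close to one. By the triangle inequality, the points of $\Delta$ moved at most $\rho$ by $f^{-k}$ form a set of diameter $O(\rho)$. Thus, uniformly in $k\ge1$ and $\Delta$,
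\begin{equation}\label{eq:fix}
\vol\{y\in\Delta:\dist(f^{-k}y,y)\le\rho\}=O(\rho^u).
\end{equation}
Let $K'$ be the set of $y\in K$ with $\dist(f^{-k}y,y)\ge2\sqrt r$ for $1\le k\le r^{-1/4}$. By \eqref{eq:fix} and \eqref{eq:ac}, applied to balls of a fixed radius, $\mu(K\setminus K')=O(r^{1/4})$.

For $x\in K'$, let $n=n(x)\ge1$ be the first time at which $\W^u_f(f^nx,\sigma)$ meets both $K'$ and $B(x,\kappa r)$. Partition $K'$ into $O(r^{-d})$ sets of diameter less than $\kappa r$. Then $n(x)$ is at most the first return time of $x$ to its own set. Kac's lemma gives $\int_{K'}n\,d\mu=O(r^{-d})$, so $n\le r^{-d-1}$ outside a set of measure $O(r)$. If $y\in K'\cap\W^u_f(f^nx,\sigma)$, then
$$\dist(f^{n-k}x,x)\ge\dist(f^{-k}y,y)-4\sigma .$$
This gives (2), which in turn forces $n>r^{-1/4}$.

For (3), put $Z_k=\{x\in K':n(x)>k,\ \dist(f^kx,x)\le r/\kappa\}$. We claim that a leaf ball $\Delta$ of radius $\sigma/10$ meets only $O(1)$ of the sets $f^kZ_k$, $k\ge1$. Granting this, \eqref{eq:ac} and \eqref{eq:fix} finish the proof:
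$$\sum_k\mu(Z_k)=\int\sum_k1_{f^kZ_k}\,d\mu=O\big((r/\sigma)^u\big)\longrightarrow0 .$$

To prove the claim, use exponential coordinates at the center $y_0$ of $\Delta$, and let $\pi$ be the orthogonal projection to $E^u(y_0)^\perp$. Since $E^u$ is $\theta$-H\"older, $\pi$ varies by $O(\sigma^{1+\theta})=o(r)$ on any leaf ball of radius $\sigma$ within $O(\sigma)$ of $y_0$. For each $k$ in question choose $x_k\in Z_k$ with $f^kx_k\in\Delta$. Then $x_k$ is within $r/\kappa$ of $\Delta$, so $\|\pi x_k\|=O(r)$. It is enough to show that the points $\pi x_k$ are $\kappa r/2$-separated.

Suppose that $k<l$ and $\|\pi x_k-\pi x_l\|<\kappa r/2$. As $\dist(x_k,x_l)<\sigma/4$, the ball $\W^u_f(x_k,\sigma/2)$ meets $B(x_l,\kappa r)$. It also contains $x_k\in K'$. Both $x_k$ and $f^{l-k}x_l$ lie in $f^{-k}\Delta$, so this ball is contained in $\W^u_f(f^{l-k}x_l,\sigma)$. Hence $n(x_l)\le l-k$, contrary to $x_l\in Z_l$.
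\end{proof}

We now set up the criterion for stable ergodicity. Fix $\mathcal V$ as in Lemma \ref{lem:hyp} and, by Lemma \ref{lem:Av}, a smooth $f\in\mathcal V$. The signs of the exponents force $E^s\subset E$ and $E^u\subset F$. As $\ell\to\infty$, the function $\frac1\ell\log\|Df^{-\ell}|_F\|$ tends in $L^1$ to the invariant function $-\lambda_{j+1}$, and hence so does its Birkhoff average under $f^{-\ell}$. The same holds for $\frac1\ell\log\|Df^\ell|_E\|$ and $\lambda_j$. So there are $\ell$, $C_0\ge1$ and a compact set $K$ of positive measure such that, for $y\in K$ and $k\ge0$,
$$\prod_{i=0}^{k-1}\|Df^{-\ell}|_{F(f^{-i\ell}y)}\|\le C_0e^{-2k},\qquad
\prod_{i=0}^{k-1}\|Df^{\ell}|_{E(f^{i\ell}y)}\|\le C_0e^{-2k}.$$
Choose $\delta_0>0$ and a small open neighborhood $\mathcal V_0\subset\mathcal V$ of $f$ such that each factor grows by at most a factor $e$ when $f$ is replaced by $g\in\mathcal V_0$ and the base point is moved by at most $2\delta_0$. Put $\delta=\delta_0/(3C_0)$.

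Say that an orbit segment $w,\dots,g^nw$ {\em follows $K$} if there is $y\in K$ with $\dist(g^{n-k}w,f^{-k}y)<\delta_0$ for $0\le k\le n$. In that case, consider a path tangent to $F_g$, of length at most $3\delta$, starting at $g^nw$. By induction on $k\le n/\ell$, we have $\|Dg^{-k\ell}|_{F_g}\|\le C_0e^{-k}$ along the path, and its image under $g^{-k\ell}$ has length at most $\delta_0$. Hence there is $n_1$, independent of $g\in\mathcal V_0$, such that
\begin{equation}\label{eq:half}
\|Dg^{-n}|_{F_g}\|\le\tfrac12\quad\text{along every such path, if }n\ge n_1 .
\end{equation}

\begin{dfn}\label{dfn:rec}
A non-empty open set $U\subset M$ is {\em recurrent} for $g\in\mathcal V_0$ if every $w\in\overline U$ has a time $n\ge n_1$ such that $w,\dots,g^nw$ follows $K$ and $\W^u_g(g^nw,\delta)$ meets $U$. Recurrence for $g^{-1}$ is defined in the same way, using $f^{-1}$ and the strong stable leaves.
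\end{dfn}

By uniform transversality, there is $\delta_1>0$ such that, for $g\in\mathcal V_0$, two disks of radius $\delta$ tangent to $E_g$ and to $F_g$ intersect whenever their centers are $\delta_1$-close.

\begin{lem}\label{lem:crit}
Let $g\in\mathcal V_0$. If $U^+$ is recurrent for $g$, $U^-$ is recurrent for $g^{-1}$, and $\diam(U^+\cup U^-)<\delta_1$, then $g$ is stably ergodic.
\end{lem}

\begin{proof}
For fixed $n$, the conditions in Definition \ref{dfn:rec} are open in $(g,w)$. As $\overline{U^\pm}$ is compact, the hypothesis is open in $g$. So it suffices to prove ergodicity when $g$ is $C^2$.

Say that $W=W^+(x)$ has {\em width} $\omega$ at $w\in W$ if the intrinsic $\omega$-neighborhood of $\W^u_g(w,\delta)$ in $W$ is relatively compact in $W$. This always holds for some $\omega>0$. Suppose that $w\in U^+$, and take $n$ and $w'\in\W^u_g(g^nw,\delta)\cap U^+$ from Definition \ref{dfn:rec}. Then $g^nW$ has width $\omega'=\min(2\omega,\delta)$ at $w'$. Indeed, a point of the $\omega'$-neighborhood of $\W^u_g(w',\delta)$ is reached from $g^nw$ by a strong unstable path of length less than $2\delta$, followed by a path in $g^nW$ of length less than $\omega'$. By \eqref{eq:half}, its preimage lies in the $\omega$-neighborhood of $\W^u_g(w,\delta)$.

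Almost every orbit enters $U^+$, by Lemma \ref{lem:DW}. Repeating the step above, we find that almost every $x\in\Lambda^+$ has an iterate whose manifold $W^+$ contains a disk of radius $\delta$ centered in $U^+$. The same holds for $\Lambda^-$, $W^-$ and $U^-$. Therefore, for almost every $x\in\Lambda^+$ and almost every $y\in\Lambda^-$,
\begin{equation}\label{eq:meet}
W^+(g^px)\cap W^-(g^qy)\ne\emptyset\quad\text{for some }p,q\in\mathbb Z .
\end{equation}

We conclude with the Hopf argument. If $g$ is not ergodic, there is a continuous function whose upper forward Birkhoff average is positive exactly on a set $A$ with $0<\mu(A)<1$. The function $1_A$ is invariant, and constant on each $W^-(y)$. Forward and backward averages agree almost everywhere. So by Lemma \ref{lem:Pesin}(2), for almost every $x\in\Lambda^+$ we have $1_A=1_A(x)$ almost everywhere on $W^+(x)$. The sets $\Lambda^\pm$ have positive measure and their union has full measure. After exchanging $A$ with its complement if necessary, both $\Lambda^+\cap A$ and $Y=\Lambda^-\setminus A$ therefore have positive measure. Take typical $x\in\Lambda^+\cap A$ and $y\in Y$. By \eqref{eq:meet} and Lemma \ref{lem:Pesin}(3), $M\setminus A$ has positive volume in $W^+(g^px)$, a contradiction.
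\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemmas \ref{lem:DW} and \ref{lem:hyp}, the set $\mathcal V$ can be taken inside any non-empty open subset of $\PH^1_\mu(M)$. It remains to find $g\in\mathcal V_0$ satisfying Lemma \ref{lem:crit}. Fix a density point $z$ of $K$, and a conservative chart at $z$ in which $E^u(z)$ and $E^s(z)$ are coordinate subspaces. We choose small constants $\varepsilon$, $\kappa$ and $r$, in this order. The constants in $O(\cdot)$ do not depend on them, and $o(\cdot)$ refers to $r\to0$. Put $\sigma=r|\log r|$ and $J=\lceil r^{-d-2}\rceil$, and let $\theta$ be a H\"older exponent for $E^u_f$ and $E^s_f$.

\medskip\noindent{\em The perturbation.}
Take a cube about $z$ in which $K$ has density greater than $1-\kappa$, and near which $E^u_f$ and $E^s_f$ vary by less than $\kappa$. Let $K_r$ be the intersection of the sets given by Lemma \ref{lem:return} for $f$ and for $f^{-1}$. Subdivide the cube into equal cubes of side $20r$. For small $r$, the set $K_r$ has density greater than $1-\kappa$ in one of them, $Q$. As $\kappa$ is small, $\diam Q<r/(2\kappa)$. Choose disjoint cubes $B^+,B^-\subset Q$ of side $6r$.

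Rescale $B^+$ to $[-3,3]\times[-3,3]^m$, with coordinates $(t,y)$ ordered so that the $t$-axis lies in $E^u(z)$. Put
$$X=K_r\cap\big([0,1]\times[-1+\sqrt\kappa,\,1-\sqrt\kappa]^m\big).$$
Then $\vol(I\setminus X)=O(\sqrt\kappa)$, so Lemma \ref{lem:hit} applies and gives $\psi=(\psi^1,\dots,\psi^m)$. As $m\ge2$, there are smooth divergence-free fields $V_1,\dots,V_m$, compactly supported in $(-3,3)^m$, which equal the coordinate fields on $[-2,2]^m$. Let $\phi^+$ be the time-one map of the field $\big(0,\sum_i\psi^i(t)V_i(y)\big)$. It is conservative, supported in $B^+$, and equal to $(t,y)\mapsto(t,y+\psi(t))$ on $I$. It is $O(\varepsilon)$-close to the identity, since rescaling does not change its derivative.

Let $U^+\subset B^+$ be the preimage under $\phi^+$ of the open $2^{1-J}$-neighborhood of $X$, in the rescaled coordinates. By the choice of $\psi$,
\begin{equation}\label{eq:hit}
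\text{the graph of every $J$-flat map meets }U^+ .
\end{equation}
Define $\phi^-$ and $U^-$ in $B^-$ in the same way, with $E^s(z)$ in place of $E^u(z)$, and put
$$g=(\phi^-)^{-1}\circ f\circ\phi^+ .$$
For small $\varepsilon$ and $r$ we have $g\in\mathcal V_0$ and $\diam(U^+\cup U^-)<\delta_1$. Since $g^{-1}=(\phi^+)^{-1}\circ f^{-1}\circ\phi^-$, the construction is symmetric. We need only show that $U^+$ is recurrent for $g$.

\medskip\noindent{\em The orbit follows $K$.}
Let $w\in\overline{U^+}$. Choose $x\in X$ within rescaled distance $2^{2-J}$ of $\phi^+w$, and let $n$ be its time from Lemma \ref{lem:return}. Then $n>r^{-1/4}\ge n_1$. Put $w_k=f^k(\phi^+w)$. Since $n\le rJ$,
$$\dist(w_k,f^kx)=O\big(r2^{-J}\|Df\|^n\big)=o(r)\qquad(0\le k\le n).$$
By Lemma \ref{lem:return}(3), $w_k\notin Q$ for $0<k<n$, so $g^kw=w_k$ for these $k$. The points $w$ and $g^nw$ are within $O(r)$ of $w_0$ and $w_n$. Hence $w,\dots,g^nw$ stays within $O(\sigma)$ of the backward orbit of a point of $K\cap\W^u_f(f^nx,\sigma)$, and so it follows $K$.

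\medskip\noindent{\em The unstable leaf meets $U^+$.}
Let $D=\W^u_g(w_{n-1},2\sigma)$. For $1\le k<n$, the disk $g^{1-k}D$ lies within $2\sigma\alpha_u^{1-k}$ of $w_{n-k}$, and it misses $Q$. For $k\le r^{-1/4}$ this follows from Lemma \ref{lem:return}(2). For larger $k$ it follows from Lemma \ref{lem:return}(3), because the radius is then $o(r)$. Consequently
$$\Delta:=f(D)=f^{n-1}(g^{2-n}D),\qquad g(D)=(\phi^-)^{-1}\Delta .$$
The disk $g^{2-n}D$ is tangent to $E^u_g$, which is close to $E^u_f$. By domination, the angle between $T\Delta$ and $E^u_f$ is exponentially small in $n$. Since $n>r^{-1/4}$, this angle is $o(J^{-12})$.

The disk $\Delta$ has diameter $O(\sigma)$ and contains the intrinsic ball of radius $2\sigma$ about $w_n$. As $\sigma(\sigma^\theta+J^{-12})=o(r)$, both $\Delta$ and $\W^u_f(f^nx,\sigma)$ are graphs of height $o(r)$ over the affine plane through $f^nx$ parallel to $E^u_f(f^nx)$. By Lemma \ref{lem:return}(1), $\Delta$ therefore contains a disk of radius $\sigma/2$ centered within $2\kappa r$ of $x$.

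This disk is much larger than $Q$, and is a graph of slope $O(\kappa)$ over $E^u(z)$. Fix the coordinates of $E^u(z)$ other than $t$ at their values at $x$. In the rescaled coordinates we obtain a curve $(t,\gamma(t))$, $0\le t\le1$, contained in $\Delta$. The map $\gamma$ stays within $O(\kappa)$ of the $y$-coordinate of $x$, so it takes values in $[-1,1]^m$. Moreover, $\gamma'(t)$ is a Lipschitz function of the tangent plane of $\Delta$, so
$$|\gamma'(t)-\gamma'(t')|\le o(J^{-12})+O\big(r^\theta|t-t'|^\theta\big).$$
Thus $\gamma$ is $J$-flat, and by \eqref{eq:hit} the disk $\Delta$ contains a point of $U^+$. This point is fixed by $\phi^-$, so it lies in $g(D)\subset\W^u_g(g^nw,\delta)$.

Hence $U^+$ is recurrent for $g$, and Lemma \ref{lem:crit} shows that $g$ is stably ergodic.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Av} A. Avila, On the regularization of conservative maps, {\em Acta Math.} 205 (2010).

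\bibitem{AB} A. Avila, J. Bochi, Nonuniform hyperbolicity, global dominated splittings and generic properties of volume-preserving diffeomorphisms, {\em Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{ACW1} A. Avila, S. Crovisier, A. Wilkinson, Diffeomorphisms with positive metric entropy, {\em Publ. Math. IH\'ES} 124 (2016).

\bibitem{ACW2} A. Avila, S. Crovisier, A. Wilkinson, $C^1$ density of stable ergodicity, {\em Adv. Math.} 379 (2021).

\bibitem{BB} A. Baraviera, C. Bonatti, Removing zero Lyapunov exponents, {\em Ergodic Theory Dynam. Systems} 23 (2003).

\bibitem{BaP} L. Barreira, Ya. Pesin, {\em Nonuniform Hyperbolicity}, Cambridge University Press, 2007.

\bibitem{B} J. Bochi, $C^1$-generic symplectic diffeomorphisms: partial hyperbolicity and zero centre Lyapunov exponents, {\em J. Inst. Math. Jussieu} 9 (2010).

\bibitem{BV} J. Bochi, M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, {\em Ann. of Math.} 161 (2005).

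\bibitem{BDV} C. Bonatti, L. D\'iaz, M. Viana, {\em Dynamics Beyond Uniform Hyperbolicity}, Springer, 2005.

\bibitem{Br} M. Brin, Topological transitivity of one class of dynamic systems and flows of frames on manifolds of negative curvature, {\em Funct. Anal. Appl.} 9 (1975).

\bibitem{BP} M. Brin, Ya. Pesin, Partially hyperbolic dynamical systems, {\em Math. USSR Izv.} 8 (1974).

\bibitem{BDP} K. Burns, D. Dolgopyat, Ya. Pesin, Partial hyperbolicity, Lyapunov exponents and stable ergodicity, {\em J. Stat. Phys.} 108 (2002).

\bibitem{BW} K. Burns, A. Wilkinson, On the ergodicity of partially hyperbolic systems, {\em Ann. of Math.} 171 (2010).

\bibitem{CG} R. Catellier, M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, {\em Stochastic Process. Appl.} 126 (2016).

\bibitem{D} A. M. Davie, Uniqueness of solutions of stochastic differential equations, {\em Int. Math. Res. Not.} (2007).

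\bibitem{DW} D. Dolgopyat, A. Wilkinson, Stable accessibility is $C^1$ dense, {\em Ast\'erisque} 287 (2003).

\bibitem{GPS} M. Grayson, C. Pugh, M. Shub, Stably ergodic diffeomorphisms, {\em Ann. of Math.} 140 (1994).

\bibitem{KM} T. Keleti, A. M\'ath\'e, Equivalences between different forms of the Kakeya conjecture and duality of Hausdorff and packing dimensions for additive complements, arXiv:2203.15731.

\bibitem{LSY} C. Liang, W. Sun, J. Yang, Some results on perturbations to Lyapunov exponents, arXiv:1011.5299.

\bibitem{MS} C. G. Moreira, W. Silva, On the geometry of horseshoes in higher dimensions, arXiv:1210.2623.

\bibitem{MY} C. G. Moreira, J.-C. Yoccoz, Stable intersections of regular Cantor sets with large Hausdorff dimensions, {\em Ann. of Math.} 154 (2001).

\bibitem{P} Ya. Pesin, Characteristic Lyapunov exponents and smooth ergodic theory, {\em Russian Math. Surveys} 32 (1977).

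\bibitem{PS89} C. Pugh, M. Shub, Ergodic attractors, {\em Trans. Amer. Math. Soc.} 312 (1989).

\bibitem{PS} C. Pugh, M. Shub, Stably ergodic dynamical systems and partial hyperbolicity, {\em J. Complexity} 13 (1997).

\bibitem{PuSa} E. Pujals, M. Sambarino, A sufficient condition for robustly minimal foliations, {\em Ergodic Theory Dynam. Systems} 26 (2006).

\bibitem{HHTU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi, R. Ures, New criteria for ergodicity and nonuniform hyperbolicity, {\em Duke Math. J.} 160 (2011).

\bibitem{HHU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, R. Ures, Accessibility and stable ergodicity for partially hyperbolic diffeomorphisms with 1D-center bundle, {\em Invent. Math.} 172 (2008).

\bibitem{SS} P. Shmerkin, V. Suomala, Spatially independent martingales, intersections, and applications, {\em Mem. Amer. Math. Soc.} 251 (2018).

\bibitem{SW} M. Shub, A. Wilkinson, Pathological foliations and removable zero exponents, {\em Invent. Math.} 139 (2000).

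\bibitem{Z} Y. Zhou, The local $C^1$-density of stable ergodicity, arXiv:1112.5690.

\end{thebibliography}

\end{document}
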